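\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\zero}{\hat 0}
\newcommand{\un}{\hat 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\FY}{\mathbb{FY}}
\newcommand{\OP}{\mathsf P}
\newcommand{\CC}{\mathsf C}
\newcommand{\HH}{\mathsf H}
\newcommand{\Br}{\mathrm B}
\newcommand{\Free}{\mathcal T}
\newcommand{\OS}{\mathrm{OS}}
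\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Gen}{Gen}

\title{Polymatroids, Chow rings, and Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coron proved that the Chow rings of matroids form a Koszul operad, dual to the Orlik--Solomon algebras. We extend this duality to all polymatroids and all building sets, the dual becoming an explicit differential graded cooperad. We then determine how far Koszulness itself extends. On a class closed under minors and direct sums, the operad is Koszul exactly when the class consists of semimodular lattices with their rank functions. On a class closed under minors and truncations, it is homotopy Koszul exactly when the lattices of flats are sequentially Cohen--Macaulay.
\end{abstract}

\maketitle
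\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

De Concini and Procesi \cite{DP} attached a smooth projective variety, the wonderful model, to every arrangement of linear subspaces equipped with a building set. Each boundary divisor of a wonderful model is a product of two smaller ones, so the inclusions of those divisors behave like the compositions of an operad (see Rains \cite{Rains}). For braid arrangements one gets the Deligne--Mumford operad in genus zero. Getzler \cite{Getzler} proved that its homology is Koszul, with dual the gravity operad.

Coron \cite{Coron} extended Getzler's theorem to all hyperplane arrangements, and indeed to all matroids. He showed that the Chow rings of Feichtner and Yuzvinsky \cite{FY} form an operad $\FY$ over a Feynman category of geometric lattices with building sets. This operad has a quadratic Gr\"obner basis and is Koszul, and its dual is made of the projective Orlik--Solomon algebras.

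Much less is known for subspaces of higher codimension, whose combinatorial counterparts are polymatroids. Their Chow rings and Gysin maps were studied by Pagaria and Pezzoli \cite{PP}, and an extension of the operad to them is proposed in \cite[Section 7.2]{Coron}. One family has been worked out. Dotsenko, Hoefel, Shadrin and Solomadin \cite{DHSS} treat configurations of points in $\mathbb C^d$, that is, partition lattices with their minimal building sets and with the rank multiplied by $d$. In characteristic zero they give a presentation of the operad and prove that it is homotopy Koszul, with a nontrivial higher structure on its dual. They also ask whether their presentation holds more generally.

Our goal is to treat all polymatroids. We view a polymatroid as a finite lattice $\cL$ with a strictly increasing submodular function $\cd$. Let $E$ be the set of join-irreducible elements of $\cL$. In place of the Orlik--Solomon algebra we use the complex
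\[
\CC=\bigoplus_{\sigma\subset E}\ \bigoplus_{1\le n\le \cd(\bigvee\sigma)}\Z\,\epsilon_\sigma t^n .
\]
Its differential removes one element from $\sigma$, and its coproducts split $\sigma$ along an element of the building set. Each $e\in E$ has a hyperplane class $h_e$ in the Chow ring. The duality then holds with no hypothesis.

\begin{theo}\label{A}
For every polymatroid and every building set, the map $\epsilon_et^n\mapsto -h_e^{n-1}$ induces quasi-isomorphisms over $\Z$
\[
\CC\xrightarrow{\ \sim\ }\Br\FY,\qquad \Omega\CC\xrightarrow{\ \sim\ }\FY
\]
of dg cooperads and of dg operads respectively.
\end{theo}

Here $\Br$ and $\Omega$ are the bar and cobar constructions. We obtain in particular a presentation of $\FY$ for all polymatroids (Corollary \ref{pres}). For matroids, passing to the homology of $\CC$ gives back Coron's duality.

One would like to conclude that $\FY$ is always Koszul. This is false, and the next two results give the exact range of the strict property and of its homotopy version. Both hold over any field $\K$. Minors are taken at flats, so they are intervals of $\cL$.

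\begin{theo}\label{B}
For a class of polymatroids closed under minors and direct sums, the following are equivalent.
\begin{enumerate}
\item $\FY$ is Koszul for every member and every building set.
\item $\FY$ is quadratic for every member with its maximal building set.
\item Every member is a semimodular lattice with its rank function.
\end{enumerate}
In that case $\FY$ has a quadratic Gr\"obner basis.
\end{theo}

We call an operad homotopy Koszul if its associated graded for the powers of the augmentation ideal is Koszul.

\begin{theo}\label{C}
Consider a class of polymatroids with building sets which is closed under minors and truncations. The operad $\FY$ is homotopy Koszul for every member if and only if the lattice of every member is sequentially Cohen--Macaulay over $\K$.
\end{theo}

For a single graded lattice on which $\cd$ depends only on the rank, $\FY$ is homotopy Koszul if and only if the lattice is Cohen--Macaulay (Corollary \ref{graded}). This contains the homotopy Koszulness theorem of \cite{DHSS} and extends it to all matroids, building sets and fields. Closure under truncations cannot be dropped from Theorem \ref{C}: Example \ref{sharp} gives two polymatroids with the same lattice and the same truncated lattices, only one of which has a homotopy Koszul operad.

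Several of our tools come from earlier work. The complex $\CC$ is a variant of the atomic complex used by Yuzvinsky \cite{Yuz}. The additive formula for the bar homology in Proposition \ref{bar} is a combinatorial form of the Goresky--MacPherson formula for projective arrangements \cite{GM}. Pagaria and Pezzoli proved the affine rational version for polymatroids by a similar cancellation. The link between nongraded Koszulness and sequential Cohen--Macaulayness was found by Reiner and Stamate \cite{RS} for incidence algebras.

Section \ref{seccomb} collects the combinatorics, and Section \ref{secop} sets up the operadic language. In Section \ref{secfy} we construct $\FY$ and $\CC$. Section \ref{secgb} deals with Gr\"obner bases. The three theorems are proved in Section \ref{seckos}, and Section \ref{secdir} records what remains open.

\section{Combinatorial preliminaries}\label{seccomb}

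The facts in this section are standard for geometric lattices. We include proofs because our lattices need be neither atomic nor graded.

\subsection{Polymatroids, building sets and nested sets}

\begin{defi}[Polymatroid]
A \emph{polymatroid} is a finite lattice $\cL$ with a strictly increasing function $\cd:\cL\to\mathbb N$ such that $\cd\zero=0$ and
$\cd(X\vee Y)+\cd(X\wedge Y)\le\cd X+\cd Y$ for all $X,Y$.
\end{defi}

These are exactly the lattices of flats of polymatroids in the usual sense. Direct sums correspond to products of lattices. If every covering relation raises $\cd$ by one, then $\cL$ is a \emph{semimodular} lattice and $\cd$ is its rank function $\rk$. Matroids correspond to the semimodular lattices that are atomic.

We put $\cd_X(Y)=\cd(X\vee Y)-\cd X$, and $\cd_X(\sigma)=\cd_X(\bigvee\sigma)$ for $\sigma\subset\cL$. By submodularity, $\cd_X(Y)$ is a weakly decreasing function of $X$.

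\begin{defi}[Building set, nested set]
For $\G\subset\cL\setminus\{\zero\}$, let $\Fact(X)$ be the set of maximal elements of $\G\cap[\zero,X]$, called the \emph{factors} of $X$. We say that $\G$ is a \emph{building set} if for every $X$ the join map $\prod_{H\in\Fact(X)}[\zero,H]\to[\zero,X]$ is an isomorphism and $\cd X=\sum_{H\in\Fact(X)}\cd H$. We always assume $\un\in\G$, and we call $(\cL,\cd,\G)$ a \emph{built polymatroid}. A subset of $\G$ is \emph{nested} if none of its antichains with at least two elements has its join in $\G$.
\end{defi}

The maximal building set is $\cL\setminus\{\zero\}$. We will use two facts constantly.
\begin{itemize}
\item Distinct factors of $X$ meet in $\zero$, and an element of $\G$ below $X$ lies below exactly one of them. Hence for $Y\le X$ the set $\Fact(Y)$ is the disjoint union of the sets $\Fact(Y\wedge H)$ for $H\in\Fact(X)$, and $\cd Y=\sum_H\cd(Y\wedge H)$.
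\item The nested antichains are exactly the sets $\Fact(X)$ \cite[Proposition 2.8]{FK}.
\end{itemize}

\begin{lemma}\label{forest}
A subset of $\G$ is nested if and only if it can be arranged in a rooted forest in which each child is strictly below its parent, the roots form a nested antichain, and the children of each element form a nested antichain.
\end{lemma}

\begin{proof}
Incomparable elements of a nested set meet in $\zero$, so its Hasse diagram is such a forest. Conversely, suppose that an antichain $\A$ in such a forest has at least two elements and that $\bigvee\A\in\G$. Then $\bigvee\A$ lies below one root $H$. The other roots meet $H$ in $\zero$, so $\A$ consists of strict descendants of $H$. The same argument applies to the children of $H$, and so on indefinitely, which is absurd.
\end{proof}

\subsection{Arities, trees and minors}

Fix a built polymatroid.

\begin{defi}[Arity, tree]
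An \emph{arity} is a pair $(X,G)$ with $G\in\G$ and $X<G$. We put $r(X,G)=\cd_X(G)$ and
\[
\G(X,G)=\{H\in\G\mid H\le G,\ H\nleq X,\ \Fact(X)\cup\{H\}\text{ is nested}\}.
\]
A \emph{tree} of arity $(X,G)$ is a subset $\cS\subset\G(X,G)$ containing $G$ such that $\cS\cup\Fact(X)$ is nested. The elements of $\cS$ are its \emph{vertices}, $G$ is its \emph{root}, and the factors of $X$ are its \emph{inputs}.
\end{defi}

For a vertex $H$, let $X_H$ be the join of the vertices and inputs strictly below $H$. Then $(X_H,H)$ is an arity, and we put $r_H=r(X_H,H)$. Additivity of $\cd$ gives $\sum_Hr_H=r(X,G)$. If $e\in\G$ satisfies $e\le G$ and $e\nleq X$, then descending from the root we find a unique vertex $H$ with $e\le H$ and $e\nleq X_H$. We say that $e$ \emph{belongs} to $H$.

The vertices of a tree $\{G,H\}$ have arities $(X\vee H,G)$ and $(X\wedge H,H)$. By Lemma \ref{forest}, the trees containing $H$ are exactly the disjoint unions of a tree of the first arity and a tree of the second. Since $H$ is a factor of $X\vee H$, we have
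\begin{equation}\label{cdloc}
\cd_{X\wedge H}(Y)=\cd_X(Y)\qquad\text{for }Y\le H .
\end{equation}
For $Y\in[X,G]$, let $\Fact_X(Y)$ be the set of factors of $Y$ that are not below $X$.

\begin{lemma}\label{minor}
The map $H\mapsto X\vee H$ is a poset isomorphism from $\G(X,G)$ onto a building set of $([X,G],\cd_X)$. It identifies trees with nested sets containing $G$.
\end{lemma}

\begin{proof}
The set $\Fact(X)\cup\Fact(Y)$ is nested by Lemma \ref{forest}, so $\Fact_X(Y)\subset\G(X,G)$. Conversely, if $\A\subset\G(X,G)$ is an antichain and $\A\cup\Fact(X)$ is nested, then $\A=\Fact_X(X\vee\bigvee\A)$. In particular $\Fact_X(X\vee H)=\{H\}$. Moreover $X\vee H\le Y$ holds exactly when $H$ is below an element of $\Fact_X(Y)$. So the map is an order embedding, and the maximal elements of its image below $Y$ are the $X\vee K$ with $K\in\Fact_X(Y)$. The decomposition of $[\zero,Y]$ restricts to
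\begin{equation}\label{prod}
[X,Y]\simeq\prod_{K\in\Fact_X(Y)}[X\wedge K,K]\simeq\prod_{K\in\Fact_X(Y)}[X,X\vee K],
\end{equation}
and $\cd_X$ is additive along it. The image is therefore a building set, whose nested antichains correspond to the sets $\Fact_X(Y)$. The last claim follows because nestedness is tested on antichains.
\end{proof}

The built polymatroids so obtained are the \emph{minors} of $(\cL,\cd,\G)$.

\subsection{Truncations}

For $1\le n\le\cd\un$, the \emph{truncation} at $n$ is the lattice $\{Y\mid\cd Y<n\}\cup\{\un\}$, with the function $\min(\cd,n)$ and the elements of $\G$ that remain. It is a built polymatroid. For $1\le n\le r(X,G)$ we put
\[
Q_n=\{Y\in[X,G]\mid\cd_X(Y)<n\},
\]
and we let $\Delta_n(X,G)$ be the order complex of $Q_n\setminus\{X\}$. It is the proper part of a truncation of a minor. The complex $\{\emptyset\}$ has reduced homology $\Z$ in degree $-1$.

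For a nonempty order ideal $Q$ of $[X,G)$, let $\cN(Q)$ be the simplicial complex whose faces are the sets $\cS\setminus\{G\}$, where $\cS$ is a tree with $X_G\in Q$. We write $\cN_n(X,G)=\cN(Q_n)$. For atomic lattices the next lemma goes back to Feichtner and M\"uller \cite{FM}.

\begin{lemma}\label{homeo}
The complex $\cN(Q)$ is homeomorphic to the order complex of $Q\setminus\{X\}$.
\end{lemma}

\begin{proof}
We compare the cones over the two complexes. For a chain $X=Y_0<Y_1<\dots<Y_p$ in $Q$, the union of the sets $\Fact_X(Y_i)$ is a face of $\cN(Q)$ by Lemma \ref{forest}. So $Y\mapsto\sum_{H\in\Fact_X(Y)}H$ extends to a map that is linear on each simplicial cone. It suffices to show that this map is bijective.

Let $\sum c_HH$ have support $S\neq\emptyset$. A preimage $\sum\lambda_iY_i$ with all $\lambda_i>0$ must have $Y_p=X\vee\bigvee S$, so that $\Fact_X(Y_p)=\max S$. Some element of $\max S$ is not below $Y_{p-1}$, which forces $\lambda_p=\min_{H\in\max S}c_H$. Subtracting the image of $\lambda_pY_p$ leaves a point with smaller support, whose join with $X$ is strictly below $Y_p$. Existence and uniqueness follow by induction.
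\end{proof}

\section{Operads over a built polymatroid}\label{secop}

The bar complex of a built lattice involves only its minors. We may therefore work with one built polymatroid at a time, which lets us use ordinary coloured operads in place of a Feynman category.

\begin{defi}[Operad]
An \emph{operad} over $(\cL,\cd,\G)$ is a family of complexes $\OP(X,G)$ indexed by arities, with maps
\[
\circ_H:\OP(X\vee H,G)\otimes\OP(X\wedge H,H)\to\OP(X,G),\qquad H\in\G(X,G)\setminus\{G\},
\]
such that the two ways of composing along any tree with three vertices agree. \emph{Cooperads} are defined dually.
\end{defi}

By Lemma \ref{forest} this is a non-unital $\G$-coloured operad, in which $\OP(X,G)$ is the space of operations with inputs $\Fact(X)$ and output $G$. The free operad on a family $M$ is
\[
\Free(M)(X,G)=\bigoplus_{\cS}\bigotimes_{H\in\cS}M(X_H,H).
\]
When $\cL$ is geometric, an operad in the sense of \cite{Coron} restricts to an operad in our sense on the minors of $\cL$. The two have the same bar complexes, up to the convention for suspensions.

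We use bar and cobar constructions as in \cite[Chapter 6]{LV}, with the Koszul sign rule. Thus $\Br\OP=\Free(s\OP)$ with a differential that contracts edges, and $\Omega\CC=\Free(s^{-1}\CC)$. If $\OP$ lies in degree $0$, the degree in $\Br\OP$ is the number of vertices. In that case a map $\tau:\CC\to\OP$ of degree $-1$ is a \emph{twisting morphism} if
\begin{equation}\label{MC}
\tau d+\sum_H\circ_H\,(\tau\otimes\tau)\,\Delta_H=0,
\end{equation}
where the $\Delta_H$ are the coproducts of $\CC$. A twisting morphism induces a morphism $\Omega\CC\to\OP$ and a morphism $f:\CC\to\Br\OP$, namely $f=\sum_\cS(s\tau)^{\otimes\cS}\Delta_\cS$.

There are finitely many trees, and they have no automorphisms. The usual filtration arguments therefore work over any field, and over $\Z$ for free complexes of finite rank. They show that $\Br$ and $\Omega$ preserve quasi-isomorphisms, and that $\Omega\Br\OP\to\OP$ and $\CC\to\Br\Omega\CC$ are quasi-isomorphisms.

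\section{The Chow operad and its dual}\label{secfy}

In this section we define the two sides of the duality and the map between them.

\subsection{The Feichtner--Yuzvinsky operad}

Fix an arity $(X,G)$. In $\Z[x_H,\ H\in\G(X,G)]$ we write $x_S=\prod_{H\in S}x_H$ and
\[
h_e=-\sum_{H\ge e}x_H\qquad(e\in\G,\ e\le G,\ e\nleq X).
\]

\begin{defi}[Chow ring]
The ring $\FY(X,G)$ is the quotient of this polynomial ring by
\begin{enumerate}
\item[(R1)] the monomials $x_S$ for which $S\cup\Fact(X)$ is not nested;
\item[(R2)] the elements $x_{\cS_{<K}}\,h_K^{r_K}$, for $\cS$ a tree and $K\in\cS$.
\end{enumerate}
A homogeneous polynomial of degree $n-1$ is said to have \emph{level} $n$. We place $\FY(X,G)$ in homological degree $0$.
\end{defi}

By Lemma \ref{minor} this is the Chow ring of the minor $[X,G]$, as defined in \cite{PP}. If $K$ is the factor of $X\vee e$ above $e$, the same lemma gives $h_e=h_K$. Hence
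\begin{equation}\label{nilp}
h_e^{\cd_X(e)}=0 .
\end{equation}

For $H\in\G(X,G)\setminus\{G\}$ consider the assignment
\[
\iota:\FY(X\vee H,G)\otimes\FY(X\wedge H,H)\to\FY(X,G)/\operatorname{Ann}(x_H),
\]
given by $x_K\mapsto x_K$ for $K\ne H$ and $x_H\mapsto-h_H$. We put $a\circ_Hb=x_H\,\iota(a\otimes b)$. These are the Gysin maps of \cite{PP,Coron}.

\begin{lemma}
The map $\iota$ is a well-defined ring morphism, and it sends the class $h_e$ of either factor to $h_e$. The maps $\circ_H$ make $\FY$ an operad graded by the level.
\end{lemma}

\begin{proof}
We have $x_Hx_K=0$ unless $K$ indexes a variable of one of the two factors. If $e\nleq H$, every such $K\ge e$ comes from the first factor. If $e\le H$, every such $K\ge e$ is comparable with $H$, because $K\wedge H\neq\zero$. In both cases $\iota(h_e)=h_e$.

In a relation (R1) we may omit the variable of the root, and $x_H$ times its image is then a relation (R1). Take a relation (R2) of either factor and add the missing vertex $H$ or $G$ to its tree. Then $x_H$ times its image is a multiple of a relation (R2) for the enlarged tree. So $\iota$ is well defined.

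The classes $h_e$ generate the rings. Composing polynomials $f_H$ in those classes along a tree $\cS$, in any order, gives $x_{\cS\setminus\{G\}}\prod_Hf_H$. This proves the last claim.
\end{proof}

Multiplying $h_a-h_b$ by $\sum h_a^{i-1}h_b^{j-1}$ gives the identity on which the whole paper rests:
\begin{equation}\label{key}
h_a^{n-1}-h_b^{n-1}=\sum_{\substack{i+j=n\\ i,j\ge1}}\Bigl(\sum_{H\ge b,\ H\ngeq a}h_a^{i-1}\circ_Hh_b^{j-1}\ -\sum_{H\ge a,\ H\ngeq b}h_b^{i-1}\circ_Hh_a^{j-1}\Bigr).
\end{equation}

\subsection{A straightening law}

\begin{defi}[Labelled tree]
A \emph{labelled tree} $T$ is a tree $\cS$ with integers $1\le n_H\le r_H$ for $H\in\cS$. Its \emph{level} is $\sum_Hn_H$. A vertex is \emph{saturated} if $n_H=r_H$. We call $T$ \emph{standard} if no vertex other than the root is saturated, and \emph{full} if every vertex other than the root is saturated. The composite of the classes $h_H^{n_H-1}$ along $\cS$ is
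\[
\Psi_T=x_{\cS\setminus\{G\}}\prod_{H\in\cS}h_H^{n_H-1}.
\]
\end{defi}

A full tree of level $n$ is determined by its set of non-root vertices, which can be any face of $\cN_n(X,G)$.

We use the following known result, which extends the basis of \cite{FY}.

\begin{theo}[{\cite[Theorem 2.7, Corollary 2.8]{PP}; over $\Z$, \cite[Section 4]{CHLSW}}]
Order monomials degree-lexicographically, with $x_H>x_K$ whenever $H<K$. The relations \textup{(R1)} and \textup{(R2)} form a Gr\"obner basis. The normal monomials are the $x_G^{n_G-1}\prod_{H\ne G}x_H^{n_H}$ attached to standard trees, and they form a $\Z$-basis of $\FY(X,G)$.
\end{theo}

Up to sign, that monomial is the leading term of $\Psi_T$. So the $\Psi_T$ with $T$ standard also form a basis. In particular the levels lie between $1$ and $r(X,G)$.

Let $\overline T$ be the standard tree obtained by merging each saturated non-root vertex of $T$ into its parent and adding their labels. Since the numbers $r_H$ add up as well, $T$ and $\overline T$ have the same unsaturated vertices. They therefore have the same \emph{depth}
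\[
\phi(T)=\sum_{H\text{ unsaturated}}\phi_H,\qquad\text{where }\phi_H=1+\cd\un-\cd H .
\]
Depth is additive under composition, and $T$ is full if and only if $\phi(T)\le\phi_G$. The trees $T$ with a given $\overline T$ are obtained by substituting for each vertex of $\overline T$ a full tree of the same arity and level.

\begin{lemma}\label{straight}
The difference $\Psi_T-\Psi_{\overline T}$ is an integer combination of elements $\Psi_{T'}$ of the same level with $\phi(T')>\phi(T)$.
\end{lemma}

\begin{proof}
We merge one vertex at a time, so we may assume that $T$ has two vertices $H<G$, with $n_H=r_H=\cd_X(H)$. Let $n$ be its level. Since $h_H^{n-1}=0$, identity \eqref{key} reads
\[
\Psi_{\overline T}=h_G^{n-1}=\sum_{H\le K<G}\ \sum_{i+j=n}h_G^{i-1}\circ_Kh_H^{j-1}.
\]
The terms with $j>r_H$ vanish by \eqref{cdloc} and \eqref{nilp}. The term $(K,j)=(H,r_H)$ is $\Psi_T$. In every other term $j<r(X\wedge K,K)$, so each tree in the expansion of $h_H^{j-1}$ has an unsaturated vertex. The composite trees are not full, and their depth exceeds $\phi_G\ge\phi(T)$.
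\end{proof}

Let $\Phi^p\FY$ be the span of the $\Psi_T$ with $\phi(T)\ge p$. This is a finite filtration compatible with composition. By Lemma \ref{straight} and descending induction on $p$, the standard trees of depth at least $p$ give a basis of $\Phi^p\FY$. We obtain the following.

\begin{coro}\label{degen}
The operad $\FY'=\gr_\Phi\FY$ has a basis indexed by standard trees, with composition $T_1\circ_HT_2=\overline{T_1\cup T_2}$.
\end{coro}

\subsection{The dual cooperad}

Every element is the join of its factors, so $\G$ contains the join-irreducible elements. Fix any $E\subset\G$ that contains them. For $X<Y$ the set
$E(X,Y)=\{e\in E\mid e\le Y,\ e\nleq X\}$
is nonempty. A tree of arity $(X,G)$ partitions $E(X,G)$ into the sets $E(X_H,H)$.

Let $\Lambda(X,G)$ be the exterior algebra on generators $\epsilon_e$ of degree $1$, for $e\in E(X,G)$. Equip it with the derivation $\delta\epsilon_e=1$, which makes it acyclic. We write $\epsilon_\sigma$ for the product of the $\epsilon_e$ with $e\in\sigma$, in some order.

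\begin{defi}[Dual cooperad]
The complex $\CC(X,G)$ is the quotient of $\bigoplus_{n\ge1}\Lambda(X,G)\,t^n$ by the subcomplex spanned by the $\epsilon_\sigma t^n$ with $n>\cd_X(\sigma)$. The exponent $n$ is the level. For $\sigma'\subset E(X\vee H,G)$ and $\sigma''\subset E(X\wedge H,H)$ we put
\[
\Delta_H(\epsilon_{\sigma'}\epsilon_{\sigma''}t^n)=\sum_{i+j=n}\epsilon_{\sigma'}t^i\otimes\epsilon_{\sigma''}t^j .
\]
We define $\tau:\CC\to\FY$ by $\tau(\epsilon_et^n)=-h_e^{n-1}$, and by zero in degrees other than $1$.
\end{defi}

\begin{prop}
These formulas define a dg cooperad $\CC$ and a twisting morphism $\tau$.
\end{prop}

\begin{proof}
Before taking the quotient, $\Delta_H$ is the tensor product of two maps. One is the canonical isomorphism of dg algebras $\Lambda(X,G)\simeq\Lambda(X\vee H,G)\otimes\Lambda(X\wedge H,H)$, and the other is a coassociative cocommutative coproduct on $t\Z[t]$. So the axioms hold. With $Y=X\vee\bigvee\sigma''\le X\vee H$, submodularity and \eqref{cdloc} give
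\[
\cd_{X\vee H}(\sigma')+\cd_{X\wedge H}(\sigma'')\le\cd_Y(\sigma')+\cd_X(\sigma'')=\cd_X(\sigma'\cup\sigma'').
\]
Hence $\Delta_H$ passes to the quotient. So does $\tau$, by \eqref{nilp}.

Equation \eqref{MC} only needs checking on $\epsilon_a\epsilon_bt^n$. Its first term gives $h_a^{n-1}-h_b^{n-1}$. By the sign rule $(\tau\otimes\tau)(\epsilon_at^i\otimes\epsilon_bt^j)=-h_a^{i-1}\otimes h_b^{j-1}$, so its second term gives the opposite of the right-hand side of \eqref{key}.
\end{proof}

\section{Gr\"obner bases}\label{secgb}

We now extend the Gr\"obner basis of \cite{Coron}. Put $m(X,G)=\min\{\cd_X(Y)\mid X<Y\le G\}$.

\begin{defi}[Greedy order]
A linear order $\vartriangleleft$ on $E$ is \emph{greedy} if in every arity the least element $e$ of $E(X,G)$ satisfies $\cd_X(e)=m(X,G)$.
\end{defi}

\begin{ex}\label{greedy}
Suppose that $\cL$ is semimodular and that $\cd$ depends only on the rank. Then any linear extension of the order of $E$ is greedy. Indeed, every join-irreducible element strictly below $e=\min E(X,G)$ is below $X$. So $e$ covers $e\wedge X$, and $X\vee e$ covers $X$ by semimodularity.
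\end{ex}

Let $\Gen(X,G)$ have one generator in each level $1\le n\le m(X,G)$, sent to $h_G^{n-1}$. The \emph{monomials} of $\Free(\Gen)$ are the labelled trees with $n_H\le m(X_H,H)$ for all $H$. A \emph{descent} of a monomial is a saturated vertex $H$, with parent $K$, such that $\min E(X_K,K)\vartriangleleft\min E(X_H,H)$.

Choose a total order on the generators of all arities as follows. Those with larger $\cd G$ are larger, and for equal $\cd G$ those with smaller $\min E(X,G)$ are larger. A monomial is determined by the set of generators at its vertices. For monomials of the same arity we put $T\succ T'$ if $\phi(T)<\phi(T')$, or if the depths agree and the largest generator in the symmetric difference occurs in $T$. Composition adds depths and takes disjoint unions, so it is compatible with $\succ$.

\begin{theo}\label{gb}
If $\vartriangleleft$ is greedy, the monomials without descents form a basis of $\FY$. The kernel of $\Free(\Gen)\to\FY$ has a Gr\"obner basis whose leading terms are the two-vertex monomials with a descent.
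\end{theo}

\begin{proof}
We first show that in each arity and each level $n\le r(X,G)$ there is exactly one full monomial without descents. Put $m=m(X,G)$ and $e=\min E(X,G)$. If $n\le m$, then $\cN_n(X,G)=\{\emptyset\}$ and the claim is clear.

If $n>m$, such a monomial has at least two vertices. The vertex $H$ to which $e$ belongs has no vertex below it, since a child would be a descent. So $H$ is not the root, and $r_H=n_H\le m(X_H,H)$. This forces $X_H\vee e=H$. Hence $X\vee H=X\vee e$, which determines $H$ and gives $n_H=m$. Conversely, this labelled vertex is a generator by \eqref{cdloc}, and it is never a descent. Removing it reduces the claim to arity $(X\vee H,G)$ and level $n-m$, and we conclude by induction.

It follows that $T\mapsto\overline T$ is a bijection from monomials without descents to standard trees. By Lemma \ref{straight}, the monomials without descents of depth at least $p$ form a basis of $\Phi^p\FY$.

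Now let $T$ be a two-vertex monomial with a descent, and let $T_0$ be the full monomial without descents of the same arity and level. There is a relation expressing $T-T_0$ through monomials of larger depth. The element $e$ belongs to the root of $T$, but not to the root of $T_0$, since the level exceeds $m$. So $T\succ T_0$, and $T$ is the leading term of that relation. The monomials that are normal for these relations are those without descents. As they form a basis, the relations form a Gr\"obner basis.
\end{proof}

\begin{coro}\label{gbsemi}
For a semimodular lattice with $\cd=\rk$ and any building set, $\FY$ has a quadratic Gr\"obner basis.
\end{coro}

\begin{proof}
Example \ref{greedy} applies. All generators have level $1$, so the level of a monomial is its number of vertices, and the relations above are quadratic.
\end{proof}

\section{Koszul duality and Koszulness}\label{seckos}

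We first compute the bar homology and prove the duality. We then study the two forms of Koszulness.

\subsection{The bar construction}

Fix an arity $(X,G)$ and a level $1\le n\le r(X,G)$. The corresponding parts of $\Br\FY$ and $\Br\FY'$ have bases indexed by pairs $(T,\Gamma)$. Here $T$ is a labelled tree of level $n$, and $\Gamma$ is a set of non-root vertices containing all the saturated non-root vertices. Cutting the edge above each vertex of $\Gamma$ splits $T$ into standard trees, which give the tensor factors.

\begin{prop}\label{bar}
The pairs with $T$ not full span an acyclic subcomplex of $\Br\FY$. The quotient is the augmented chain complex of $\cN_n(X,G)$, shifted by $2$. The same holds for $\FY'$. Hence, with any coefficients,
\[
H_p(\Br\FY(X,G))_{n}\simeq H_p(\Br\FY'(X,G))_{n}\simeq\widetilde H_{p-2}(\Delta_n(X,G)).
\]
\end{prop}

\begin{proof}
By Corollary \ref{degen}, the differential of $\Br\FY'$ is $\sum_{H\in\Gamma}\pm d_H$. The map $d_H$ removes $H$ from $\Gamma$ and, if $H$ is saturated, merges it into its parent. This preserves the set $U$ of unsaturated non-root vertices, so the complex splits according to $U$.

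Suppose that $U$ contains some $H$. Then $d_H$ is a bijection from the pairs with $H\in\Gamma$ to the pairs with $H\notin\Gamma$. The summand is the cone of an isomorphism, so it is acyclic.

The summand $U=\emptyset$ has a basis of full trees, that is, of faces of $\cN_n(X,G)$. On it $d_H$ deletes the vertex $H$. Each vertex carries one suspension, so the signs are the simplicial ones, up to a global sign.

Finally, $\Phi$ induces a filtration of $\Br\FY$ with associated graded $\Br\FY'$. The pairs with $T$ not full span its term $\Phi^{\phi_G+1}$, which is therefore an acyclic subcomplex. All full trees of level $n$ have the same depth, so the quotient is the summand $U=\emptyset$ above. We conclude by Lemma \ref{homeo}.
\end{proof}

\subsection{The duality theorem}

For a nonempty order ideal $Q$ of $[X,G)$, let $\cK^E(Q)$ be the simplicial complex of the sets $\rho\subset E(X,G)$ with $X\vee\bigvee\rho\in Q$. We write $\widetilde C$ for augmented chains.

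\begin{lemma}\label{MV}
Let each of $\cK_1,\cK_2$ be either $\cN$ or some $\cK^E$. Let $g:\widetilde C(\cK_1(Q))\to\widetilde C(\cK_2(Q))$ be a chain map that is bijective in degree $-1$. If $g$ sends $\widetilde C(\cK_1(Q'))$ to $\widetilde C(\cK_2(Q'))$ for every nonempty ideal $Q'\subset Q$, then $g$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
If $Q=\{X\}$, both complexes are $\{\emptyset\}$. If $Q=[X,Y]$ with $Y>X$, both are acyclic, since $\cK^E(Q)$ is a nonempty simplex and $\cN(Q)$ is homeomorphic to a cone. Otherwise $Q$ is a union of two smaller ideals. Both constructions preserve unions and intersections, so we conclude by the Mayer--Vietoris sequence and induction on $|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We prove the theorem for every choice of $E$. It suffices to show that $f:\CC\to\Br\FY$ is a quasi-isomorphism, because the second map is the composite $\Omega\CC\to\Omega\Br\FY\to\FY$. Fix an arity and a level $n\le r(X,G)$; both sides vanish in higher levels. The level $n$ part $\CC_n$ of $\CC(X,G)$ fits in an exact sequence
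\begin{equation}\label{ses}
0\to\widetilde C(\cK^E(Q_n))\to\Lambda(X,G)\to\CC_n\to0,
\end{equation}
where a face $\rho$ is sent to $\epsilon_\rho$. The middle term is acyclic.

\smallskip
\textbf{Step 1}: Reduction to $E=\G$. The cooperad attached to $E$ embeds in the one attached to $\G$, compatibly with $\tau$. By Lemma \ref{MV} the inclusion $\cK^E(Q_n)\subset\cK^\G(Q_n)$ is an isomorphism in homology. By \eqref{ses}, so is the embedding.

\smallskip
\textbf{Step 2}: The case $E=\G$. Now $G\in E(X,G)$. The formula $j(\rho)=\epsilon_\rho\epsilon_Gt^n$ defines a chain map $j:\widetilde C(\cK^\G(Q_n))\to\CC_n$. Up to sign it inverts the connecting isomorphism of \eqref{ses}, so it is a quasi-isomorphism. Let $q$ be the quotient map of Proposition \ref{bar}. It remains to show that
\[
g=qfj:\widetilde C(\cK^\G(Q_n))\to\widetilde C(\cN(Q_n))
\]
satisfies the hypotheses of Lemma \ref{MV}. We have $fj(\emptyset)=-s\,h_G^{n-1}$, so $g$ is bijective in degree $-1$.

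In general, $fj(\rho)$ is a signed sum of tensors $\bigotimes_{H\in\cS}s\,h_{e_H}^{n_H-1}$. Here $\cS$ is a tree such that exactly one element $e_H$ of $\rho\cup\{G\}$ belongs to each vertex $H$, and necessarily $e_G=G$. Consider a tensor not killed by $q$, and a vertex $H\ne G$. We have $n_H=r_H$, since otherwise every tree in the expansion of $h_{e_H}^{n_H-1}$ has an unsaturated vertex. By \eqref{nilp} this forces $X_H\vee e_H=H$. Working upwards through the tree, we get $H\le X\vee\bigvee\rho$ for all $H\neq G$. The image of the tensor under $q$ is a multiple of the face $\cS\setminus\{G\}$, and this face lies in $\cN(Q')$ whenever $\rho\in\cK^\G(Q')$.
\end{proof}

Computing $H_0(\Omega\CC)$ gives a presentation.

\begin{coro}\label{pres}
For every built polymatroid, $\FY$ is generated by the classes $h_e^{n-1}\in\FY(X,G)$, with $e\in E(X,G)$ and $1\le n\le\cd_X(e)$. A complete set of relations between these symbols is \eqref{key}, for $a\neq b$ in $E(X,G)$ and $1\le n\le\cd_X(a\vee b)$, where symbols out of range are read as zero.
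\end{coro}

\subsection{Koszulness}

From now on we work over a field $\K$. An operad $\OP$ in degree $0$ is \emph{Koszul} if it has a grading by positive weights for which $H_p(\Br\OP)$ has weight $p$ for all $p$. It is \emph{quadratic} if this holds for $p\le2$, which amounts to having a homogeneous quadratic presentation.

\begin{prop}\label{semi}
For a semimodular lattice with $\cd=\rk$ and any building set, $\FY$ is Koszul, with the level as weight.
\end{prop}

\begin{proof}
The complex $\Delta_n(X,G)$ is the proper part of a semimodular lattice of rank $n$. It is shellable by \cite{Bj}, so its reduced homology lies in degree $n-2$. Apply Proposition \ref{bar}.
\end{proof}

\begin{rmq}
Let $\cL$ be geometric and let $E$ be its set of atoms. Then $\CC_n$ vanishes below degree $n$. Its homology is the quotient of $\Lambda^n$ by the dependent monomials and by $\delta\Lambda^{n+1}$. This is $\OS^n/\delta\OS^{n+1}$, which $\delta$ identifies with the degree $n-1$ part of the projective Orlik--Solomon algebra. We recover the Koszul dual found in \cite{Coron}.
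\end{rmq}

We next show that steps of size greater than one obstruct every quadratic presentation. For partition lattices this should be compared with the higher structure found in \cite{DHSS}.

\begin{prop}\label{nonquad}
Let $\cL$ be geometric and let $\cd=d\cdot\rk$ with $d\ge2$. If $\G$ contains a chain $G_1<G_2<G_3<G_4$, then $\FY$ is not quadratic for any weight grading.
\end{prop}

\begin{proof}
A $2$-cochain of the bar complex is a family of bilinear forms $c_H$ on the sources of the maps $\circ_H$. It is a cocycle if on each three-vertex tree the two ways of composing along one edge and evaluating at the other agree. The coboundary of a linear form $\eta$ is $(a,b)\mapsto\eta(a\circ_Hb)$.

Put $G_0=\zero$ and $(n_1,n_2,n_3,n_4)=(1,d-1,1,d-1)$. Choose atoms $e_i\le G_i$ with $e_i\nleq G_{i-1}$. In levels $n\le d$ we have $\Delta_n(X,G)=\{\emptyset\}$ in every arity. By Proposition \ref{bar} and Theorem \ref{A}, the bar homology in such a level is a line in degree $1$, spanned by the common class of the $h_e^{n-1}$. So there is a linear form $\xi_i$ on $\FY(G_{i-1},G_i)$ that is supported in level $n_i$, vanishes on composites, and takes the value $1$ on every $h_e^{n_i-1}$.

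For $i=1,2,3$, consider the cochain of arity $(G_{i-1},G_{i+1})$ whose only nonzero component is $c_{G_i}=\xi_{i+1}\otimes\xi_i$. It is a cocycle of level $d$, hence the coboundary of a form $\eta_i$.

Suppose that $\FY$ is quadratic. Each $\xi_i$ has weight $1$, so we may take $\eta_i$ of weight $2$. For $i=1,2$, consider the cochain of arity $(G_{i-1},G_{i+2})$ whose only nonzero components are
\[
c_{G_i}=\eta_{i+1}\otimes\xi_i,\qquad c_{G_{i+1}}=\xi_{i+2}\otimes\eta_i .
\]
Both of its evaluations on the tree $\{G_i,G_{i+1},G_{i+2}\}$ equal $\xi_{i+2}\otimes\xi_{i+1}\otimes\xi_i$, and both vanish on any other three-vertex tree. It is thus a cocycle of weight $3$, hence the coboundary of a form $\zeta_i$.

We apply these forms to \eqref{key}, recalling that $h_e^d=0$ for every atom $e$.
\begin{itemize}
\item The form $\zeta_1$, with $(a,b,n)=(e_2,e_1,d+n_1)$, gives $\eta_2(h_{e_2}^{d-1})=0$.
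\item The form $\zeta_2$, with $(a,b,n)=(e_4,e_3,d+n_4)$, gives $\eta_2(h_{e_3}^{d-1})=0$.
\item The form $\eta_2$, with $(a,b,n)=(e_3,e_2,d)$, gives $\eta_2(h_{e_3}^{d-1})-\eta_2(h_{e_2}^{d-1})=1$.
\end{itemize}
These three equations are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Condition (3) implies (1) by Proposition \ref{semi}, and the Gr\"obner basis is given by Corollary \ref{gbsemi}. Clearly (1) implies (2). If (3) fails, some covering relation in some member raises $\cd$ by $d\ge2$. The class contains this two-element interval, and hence its fourth power. That is a boolean lattice of rank $4$ with $\cd=d\cdot\rk$, so (2) fails by Proposition \ref{nonquad}.
\end{proof}

\subsection{Homotopy Koszulness}

Let $\OP$ be a finite-dimensional operad in degree $0$, and let $F^w\OP$ be the span of the composites of at least $w$ elements. Borrowing the terminology of Merkulov and Vallette \cite{MV}, we call $\OP$ \emph{homotopy Koszul} if $\gr_F\OP$ is Koszul for the weight $w$. The next lemma is an operadic variant of a theorem of Positselski and Vishik \cite{PV}.

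\begin{lemma}\label{crit}
Let $\HH$ be the cooperad $H(\Br\OP)$. Then $\OP$ is homotopy Koszul if and only if $H_i(\Omega\HH)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Write $B=\Br\OP$, and suppose that $\gr_F\OP$ is Koszul. The filtration $F$ gives a spectral sequence from $H(\Br\gr_F\OP)$ to $\HH$. Its differentials lower the degree and raise the weight, so they vanish. The filtration of $\HH_p$ has a single jump, at $p$. Hence $\HH\simeq H(\Br\gr_F\OP)$ as cooperads. The latter consists of the cycles of top degree in each weight, so it is a quasi-isomorphic subcooperad of $\Br\gr_F\OP$. Thus $\Omega\HH$ is a resolution of $\gr_F\OP$.

For the converse, filter $B$ by the subcomplexes $W^w=B_{\ge w}\oplus dB_w$. The coproducts respect this filtration, because $\sum_{a+b=w}W^a\otimes W^b$ is a subcomplex containing everything of degree at least $w$. The graded piece of weight $w$ is the complex $B_w/dB_{w+1}\to dB_w$. So $\HH\to\gr_WB$ is a quasi-isomorphism of cooperads, with $\HH_w$ in weight $w$.

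We obtain a filtration of $\Omega B$ whose associated graded is quasi-isomorphic to $\Omega\HH$. On $B_1=\OP$ we have $W^1=\OP$, $W^2=F^2\OP$ and $W^3=0$. The filtration induced on $H_0(\Omega B)=\OP$ is therefore $F$. If $\Omega\HH$ has homology only in degree $0$, the spectral sequence degenerates and gives a weight-preserving quasi-isomorphism $\Omega\HH\to\gr_F\OP$. Then $H(\Br\gr_F\OP)\simeq H(\Br\Omega\HH)\simeq\HH$, on which degree and weight agree.
\end{proof}

For a simplicial complex $\Delta$, let $\Delta^{\langle k\rangle}$ be the subcomplex generated by the facets of dimension at least $k$. One calls $\Delta$ \emph{sequentially acyclic} if $\widetilde H_i(\Delta^{\langle k\rangle};\K)=0$ for all $i<k\le\dim\Delta$. We use the following facts from Bj\"orner, Wachs and Welker \cite[Sections 1--4]{BWW}.
\begin{itemize}
\item Sequential acyclicity is invariant under homeomorphism and holds for shellable complexes.
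\item A lattice is sequentially Cohen--Macaulay if and only if its open intervals are sequentially acyclic. For graded lattices this is the Cohen--Macaulay property, which is preserved by rank selection.
\item If two bounded posets have sequentially acyclic proper parts, then so does their product.
\end{itemize}

\begin{prop}\label{toric}
In arity $(X,G)$ and level $n$, the homology of $\Br\gr_F\FY'$ lies in degree equal to the weight if and only if $\Delta_n(X,G)$ is sequentially acyclic.
\end{prop}

\begin{proof}
For a labelled tree $T$, let $\ell(T)$ be the largest number of vertices of a tree obtained by substituting full trees for the vertices of $T$. By Corollary \ref{degen}, the standard trees with $\ell(T)\ge w$ form a basis of $F^w\FY'$. So $\Br\gr_F\FY'$ has the basis $(T,\Gamma)$ used in Proposition \ref{bar}, with $(T,\Gamma)$ in weight $\ell(T)$. Its differential keeps only the terms that preserve $\ell$. If $H$ is unsaturated then $d_H$ does not change $T$. Hence the summands with $U\ne\emptyset$ are still acyclic.

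Write $\cN=\cN_n(X,G)$. If $T$ is full, then $\ell(T)-2$ is the largest dimension of a face of $\cN$ containing the face of $T$. In weight $k+2$, the remaining summand is therefore the augmented chain complex of the pair $(\cN^{\langle k\rangle},\cN^{\langle k+1\rangle})$, shifted by $2$. Here $\cN^{\langle k\rangle}$ has no faces at all when $k>\dim\cN$. The pair has no faces of dimension above $k$, so the condition is
\[
\widetilde H_i(\cN^{\langle k\rangle},\cN^{\langle k+1\rangle})=0\qquad\text{for all }i<k.
\]
By the long exact sequences of the pairs and descending induction on $k$, this is equivalent to the sequential acyclicity of $\cN$. We conclude by Lemma \ref{homeo}.
\end{proof}

\begin{theo}\label{hk}
Let $(\cL,\cd,\G)$ be a built polymatroid.
\begin{enumerate}
\item If every $\Delta_n(X,G)$ is sequentially acyclic, then $\FY$ is homotopy Koszul.
\item If $\FY$ is homotopy Koszul, then $\cL$ is sequentially Cohen--Macaulay.
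\end{enumerate}
\end{theo}

\begin{proof}
(1) Put $\HH=H(\Br\FY)$ and $\HH'=H(\Br\FY')$. They have the same dimension by Proposition \ref{bar}. So the spectral sequence of $\Phi$ degenerates, and $\gr_\Phi\HH\simeq\HH'$ as cooperads. By Proposition \ref{toric} and Lemma \ref{crit}, the complex $\Omega\HH'\simeq\gr_\Phi\Omega\HH$ has no homology in positive degrees. The same then holds for $\Omega\HH$, and Lemma \ref{crit} applies again.

(2) A composite has the top level $r(X,G)$ only if all its factors have top level. Trees of top level have depth $0$, so for them Lemma \ref{straight} gives $\Psi_T=\Psi_{\overline T}$. The top-level parts of $\Br\gr_F\FY$ and $\Br\gr_F\FY'$ therefore coincide. By Proposition \ref{toric}, the open interval $(X,G)$ is sequentially acyclic for every arity. Every nontrivial closed interval of $\cL$ is a product of intervals $[X,G]$ by \eqref{prod}, which gives the result.
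\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Necessity is Theorem \ref{hk}(2). For sufficiency, each $\Delta_n(X,G)$ is the proper part of the lattice of a member of the class, so Theorem \ref{hk}(1) applies.
\end{proof}

\subsection{Examples}

\begin{coro}\label{graded}
Suppose that $\cL$ is graded and that $\cd$ depends only on the rank. For any building set, $\FY$ is homotopy Koszul if and only if $\cL$ is Cohen--Macaulay over $\K$.
\end{coro}

\begin{proof}
The complexes $\Delta_n(X,G)$ are rank selections of intervals of $\cL$. Apply Theorem \ref{hk}.
\end{proof}

Every graded lattice of rank $\rho$ carries such a function, for instance $\cd=2^\rho-2^{\rho-\rk}$. For the face lattice of a triangulated real projective plane, the resulting operad is homotopy Koszul exactly when $\K$ does not have characteristic $2$.

Neither implication of Theorem \ref{hk} can be reversed, as we now show.

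\begin{ex}\label{sharp}
Let $\cL=\{\zero,a,b,a',b',c,\un\}$, with atoms $a,b$ and coatoms $a'>a$, $b'>b$ and $c=a\vee b$. Its proper part is a path, so $\cL$ is Cohen--Macaulay. For $r\in\{7,8\}$ the function
\[
\cd a=\cd b=3,\qquad\cd a'=\cd b'=5,\qquad\cd c=6,\qquad\cd\un=r
\]
is submodular. Both values of $r$ give the same truncated intervals. Among them is $\Delta_6(\zero,\un)$, which consists of two disjoint edges and is not sequentially acyclic. We claim that, for the maximal building set, $\FY$ is homotopy Koszul when $r=8$ and is not when $r=7$.

Take $E=\{a,b,a',b'\}$ and $\HH=H(\CC)$. By Theorem \ref{A} and Proposition \ref{bar} we have $\HH=\HH_1\oplus\HH_2$. The class of $\epsilon_et^n$ in $\HH_1(X,G)$ is nonzero exactly when $n\le m(X,G)$. The part $\HH_2$ lives in the arities $(\zero,c)$, $(a,\un)$, $(b,\un)$ and $(\zero,\un)$. So $\Omega\HH$ lies in degrees $0$ and $1$, and by Lemma \ref{crit} we must decide whether its differential is injective.

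In an arity of length two it is injective, because $\HH_2$ is then a subspace of $\Br_2\FY=\bigoplus\HH_1\otimes\HH_1$. In arity $(\zero,\un)$, the two-vertex trees of degree $1$ contribute
\[
\HH_2(a,\un)\otimes\HH_1(\zero,a)\ \oplus\ \HH_2(b,\un)\otimes\HH_1(\zero,b)\ \oplus\ \HH_1(c,\un)\otimes\HH_2(\zero,c).
\]
The space $\HH_2(a,\un)$ has the basis $\epsilon_b\epsilon_{a'}t^n$ for $4\le n\le r-3$. The image of this element under $\Delta_{a'}$ contains the nonzero term $\epsilon_bt^{n-2}\otimes\epsilon_{a'}t^2$. So the first summand injects into the component of the tree $\{a,a',\un\}$, which the other two do not reach. The second summand is symmetric, and the differential is injective on the third. It is therefore injective on their sum.

There remains $\HH_2(\zero,\un)$, with basis $\epsilon_a\epsilon_bt^n$ for $n=4,5,6$. The coproduct at $c$ kills these classes. The coproducts at $b$ and $b'$ give $\sum_{i+j=n}\epsilon_at^i\otimes\epsilon_bt^j$. At $b$ the nonzero terms are those with $i\le2$ and $j\le3$. At $b'$ they are those with $i\le r-5$ and $j\le3$. The coproducts at $a$ and $a'$ are symmetric. For $r=8$ all three classes thus have nonzero differential, while for $r=7$ the class of level $6$ is a cycle. This proves the claim.
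\end{ex}

\section{Further directions}\label{secdir}

For a single built polymatroid, Theorem \ref{A} and Lemma \ref{crit} give an exact test: $\FY$ is homotopy Koszul if and only if the finite complex $\Omega H(\CC)$ has no homology in positive degrees. Example \ref{sharp} shows that this cannot be expressed through the truncated lattices alone. We do not know whether there is a topological criterion that also takes the values of $\cd$ into account.

Theorem \ref{B} does not classify the individual polymatroids whose operad is Koszul. Its obstruction needs four consecutive steps, and some polymatroids with $\cd\neq\rk$ avoid it. For instance, if $\cL$ is a chain then every $\Delta_n(X,G)$ is empty or a simplex, so $\FY$ is free for any $\cd$ by Proposition \ref{bar}.

\end{document}
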